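\documentclass[12pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathptmx}

\newcommand{\eps}{\varepsilon}
\newcommand{\e}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\Reals}{\mathbb{R}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\begin{document}

\title{A short proof of disorder chaos in diluted spin glass models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the Chen--Panchenko theorem on disorder chaos at zero temperature for the diluted $K$-spin antiferromagnet and the diluted $K$-spin spin glass with even $K$ and large connectivity. As in the original, the result covers all near maximizers and holds outside an event of exponentially small probability. The proof needs only general Gaussian inequalities, and makes no use of the Parisi formula or of replica symmetry breaking bounds. The theorem was also stated for the random $K$-sat model. We show that it is false in that case, for every $K\geq 2$ and each of the proposed ways of resampling.
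\end{abstract}

\section{Introduction}

Fix $K\geq 2$. A diluted model is determined by a random function $\theta$ on $\{-1,+1\}^K$, called a clause. Chen and Panchenko \cite{CP} studied three choices, in which $J,J_1,\ldots,J_K$ are independent Rademacher random variables.

\medskip
\noindent{\bf Example 1.} ($K$-spin antiferromagnet) $\theta(\sigma_1,\ldots,\sigma_K)=-\sigma_1\cdots\sigma_K$.

\medskip
\noindent{\bf Example 2.} ($K$-spin spin glass) $\theta(\sigma_1,\ldots,\sigma_K)=J\sigma_1\cdots\sigma_K$.

\medskip
\noindent{\bf Example 3.} ($K$-sat) $\theta(\sigma_1,\ldots,\sigma_K)=-\prod_{k\leq K}(1+J_k\sigma_k)/2$.

\medskip
\noindent
The Hamiltonian with connectivity $\lambda>0$ is the function on $\Sigma_N=\{-1,+1\}^N$ given by
$$
H_\lambda(\sigma)=\sum_{j\leq\pi(\lambda N)}\theta_j(\sigma_{i_{1,j}},\ldots,\sigma_{i_{K,j}}).
$$
Here $\pi(\lambda N)$ is Poisson with mean $\lambda N$, the $\theta_j$ are copies of $\theta$, the indices $i_{k,j}$ are uniform on $\{1,\ldots,N\}$, and all of these are independent. We write
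$$
R(\sigma,\tau)=\frac1N\sum_{i\leq N}\sigma_i\tau_i,\qquad m(\sigma)=\frac1N\sum_{i\leq N}\sigma_i
$$
for the overlap and the magnetization. The Hamiltonian is maximized over a set $V$. In Examples 2 and 3, $V=\Sigma_N$. In Example 1, $V$ consists of the configurations with $m(\sigma)=0$ if $N$ is even, and with $m(\sigma)=1/N$ if $N$ is odd.

Given $t\in(0,1)$, two copies $H^1_\lambda,H^2_\lambda$ of $H_\lambda$ are coupled in one of the following ways.

\medskip
\noindent\emph{(Resampling clauses)} The copies share a Poisson number of clauses with mean $t\lambda N$, indices included. Each copy also has its own independent clauses, whose number is Poisson with mean $(1-t)\lambda N$.

\medskip
\noindent\emph{(Resampling random signs)} The copies share the number of clauses and all the indices. In Example 2, each sign is independently kept with probability $t$ and redrawn otherwise. In Example 3, this is done either (a) to the $K$ signs of each clause as a block, or (b) to each sign separately.

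\medskip
The main theorem of \cite{CP} asserts that near maximizers of the two copies are almost orthogonal, in Examples 1 and 2 for even $K$ and in Example 3 for all $K$. We reprove the assertion in full for the first two examples. For the third it is false, as Theorem \ref{Thm3} below shows. Throughout, $L$ denotes a constant that depends only on $K$ and may change from line to line.

\begin{theorem}\label{Thm1}
Consider Example 1 or 2 with even $K$ and any of the above couplings. Given $\eps,t\in(0,1)$, there is $\eta>0$ such that, for $\lambda\geq L\eta^{-6}$ and large $N$, the following event has probability at least $1-Le^{-N\eta^2/L}$: all $\sigma^1,\sigma^2\in V$ with
\begin{equation}\label{near}
\frac1N H_\lambda^\ell(\sigma^\ell)\geq\frac1N\max_{\sigma\in V}H^\ell_\lambda(\sigma)-\eta\sqrt\lambda,\qquad \ell=1,2,
\end{equation}
satisfy $|R(\sigma^1,\sigma^2)|\leq\eps$.
\end{theorem}

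As in \cite{CP}, we first pass to the fully connected model by the interpolation of Guerra and Toninelli \cite{GT04}; see also \cite{DMS,Sen,PKsat}. Let
$$
F(\sigma)=N^{-(K-1)/2}\sigma^{\otimes K}\in\Reals^{N^K},\qquad\text{so that}\qquad F(\sigma)\cdot F(\tau)=NR(\sigma,\tau)^K.
$$
For independent standard Gaussian vectors $g,g'$ in $\Reals^{N^K}$, put $g^1=g$, $g^2=tg+\sqrt{1-t^2}g'$ and
$$
H(\sigma)=g\cdot F(\sigma),\qquad H^\ell(\sigma)=g^\ell\cdot F(\sigma),\qquad M_N=\e\max_{\Sigma_N}H.
$$

\begin{theorem}\label{Thm2}
Let $K$ be even. Given $\eps,t\in(0,1)$, there is $\eta_0>0$ such that, for large $N$,
$$
\e\max_{|R(\sigma,\tau)|>\eps}\bigl(H^1(\sigma)+H^2(\tau)\bigr)\leq 2M_N-\eta_0N.
$$
\end{theorem}

This is the hard part of Theorem \ref{Thm1}. It is due to Chen, Handschy and Lerman \cite{CHL}, whose proof rests on the Parisi formula at zero temperature \cite{AC}, the two-dimensional Guerra--Talagrand bound, and the stochastic control analysis of \cite{C15}. The work closest to ours is that of Eldan \cite{Eldan}. He proved chaos for the exact ground state of mixed $p$-spin models by conditioning on its location and using Harg\'e's inequality \cite{Harge}. His theorem does not treat near maximizers, and its proof uses the Parisi formula to bound the maximal energy at a given magnetization. For diluted models with symmetric signs, Chen, Kim and Sen \cite{CKS} bound the mean square overlap of Gibbs samples and ground states without assuming large connectivity. Their estimate also does not control all near maximizers.

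Our proof of Theorem \ref{Thm2} has four short steps. The middle two are borrowed: Lemma \ref{lem:small} is Eldan's conditioning argument, and Lemma \ref{lem:all} is Chatterjee's Hermite interpolation \cite{Chatt08,Chatt09}, applied to a moment of order $N$. The other two are, to our knowledge, new. In Lemma \ref{lem:slice} we obtain the bound for which Eldan needed the Parisi formula by freezing a few extra spins. In Section \ref{sec:near} we pass from exact maximizers to all near maximizers by translating the disorder.

The obstruction in Example 3 is that good assignments lean towards the majority sign of each variable, an effect familiar from \cite{AP}. The majority signs of the two copies are correlated, and the maximizers inherit this correlation.

\begin{theorem}\label{Thm3}
Consider Example 3 with $K\geq2$ and any of the three couplings, and let $c_K=4^{1-K}/K$. Given the disorder, choose $\sigma^1$ and $\sigma^2$ independently and uniformly among the maximizers of $H^1_\lambda$ and $H^2_\lambda$. Then, for all $\lambda\geq L$, $t\in(0,1)$ and $N\geq1$,
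$$
\e R(\sigma^1,\sigma^2)\geq c_Kt.
$$
Hence $R(\sigma^1,\sigma^2)>c_Kt/2$ with probability at least $c_Kt/2$, and the conclusion of Theorem \ref{Thm1} fails for $\eps\leq c_Kt/2$ and every $\eta>0$.
\end{theorem}

\begin{remark}
The Gaussian model attached to $K$-sat has covariance $N\xi(R)$ with $\xi(s)=(1+s)^K-1$. Since $\xi'(0)=K>0$, it contains a random external field. The Parisi functional in Section 3 of the arXiv version of \cite{CP} is the one for $\xi'(0)=0$ and omits this field, which explains the discrepancy. By analogy with the results of \cite{CHL} in an external field, one expects the $K$-sat overlap to concentrate at a positive value. We do not prove this here.
\end{remark}

Besides the bounded differences inequality and the Poisson tail bound, we quote three general inequalities. The first two, like those just named, can be found in \cite{BLM}.

\medskip
\noindent\emph{(Concentration)} If $Z$ is the maximum of finitely many jointly Gaussian variables with variances at most $v$, then $\e e^{s(Z-\e Z)}\leq e^{s^2v/2}$ for all $s\in\Reals$. Consequently, for $n$ such maxima, $\e\max_jZ_j\leq\max_j\e Z_j+\sqrt{2v\log n}$.

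\medskip
\noindent\emph{(Sudakov--Fernique)} If $X,Y$ are centered Gaussian processes on a finite set and $\e(X(u)-X(u'))^2\leq\e(Y(u)-Y(u'))^2$ for all $u,u'$, then $\e\max X\leq\e\max Y$.

\medskip
\noindent\emph{(Harg\'e \cite[Theorem 1.1]{Harge})} Let $g$ be a standard Gaussian vector, $C$ a convex set with $\p(g\in C)>0$, and $b=\e(g\,|\,g\in C)$. Then $\e(\varphi(g)\,|\,g\in C)\leq\e\varphi(g+b)$ for every convex $\varphi\geq0$.

\medskip
We also use \emph{gauge symmetry}: for $a\in\Sigma_N$, replacing $\sigma$ by $(a_i\sigma_i)_{i\leq N}$ only changes the signs of some coordinates of $F(\sigma)$, so it preserves the joint law of $H^1$ and $H^2$.

\section{Proof of Theorem \ref{Thm1}}

One comparison lemma handles all the models and couplings.

\begin{lemma}\label{lem:poisson}
Let $T$ be a nonempty set with at most $4^N$ elements, and let $1\leq\lambda\leq\Lambda\leq2\lambda$. Let $X=\sum_{j\leq\pi(\Lambda N)}f_j$, where the $f_j$ are i.i.d. copies of a random function $f:T\to[-2,2]$, independent of $\pi(\Lambda N)$. If $Y$ is the Gaussian process on $T$ with the same mean and covariance as $X$, then
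\begin{equation}\label{compare}
|\e\max X-\e\max Y|\leq LN\lambda^{1/3}.
\end{equation}
Moreover, for $\eta\in(0,1]$, $\lambda\geq L\eta^{-6}$ and large $N$,
\begin{equation}\label{tail}
\p\bigl(|\max X-\e\max Y|>\eta\sqrt\lambda N\bigr)\leq Le^{-N\eta^2/L}.
\end{equation}
\end{lemma}

\begin{proof}
The mean and covariance of $X$ are $\Lambda N\e f(u)$ and $\Lambda N\e f(u)f(u')$. The function
$$
\Phi(x)=\frac1\beta\log\sum_{u\in T}e^{\beta x(u)}
$$
is within $N\beta^{-1}\log4$ of $\max x$. Its third derivative $\partial_f^3\Phi$ in the direction $f$ is $\beta^2$ times a third central moment of the values of $f$, so $|\partial_f^3\Phi|\leq L\beta^2$. Let $Z_s$ be the sum of independent versions of $X$ and $Y$ in which $\Lambda$ is replaced by $s\Lambda$ and $(1-s)\Lambda$ respectively. Differentiating the Poisson weights and using Gaussian integration by parts, we get
$$
\frac{d}{ds}\e\Phi(Z_s)=\Lambda N\,\e\Bigl(\Phi(Z_s+f)-\Phi(Z_s)-\partial_f\Phi(Z_s)-\frac12\partial_f^2\Phi(Z_s)\Bigr),
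$$
with $f$ independent of $Z_s$. By Taylor's formula this is at most $L\lambda N\beta^2$ in absolute value. The choice $\beta=\lambda^{-1/3}$ gives \eqref{compare}.

Next, let $n=\lfloor\Lambda N\rfloor$, $X'=\sum_{j\leq n}f_j$ and $x=\eta\sqrt\lambda N/8\leq\Lambda N$. We have $|\max X-\max X'|\leq2|\pi(\Lambda N)-n|$. Together with \eqref{compare}, this gives $|\e\max X'-\e\max Y|\leq2x$ for $\lambda\geq L\eta^{-6}$ and large $N$. By the bounded differences inequality and the Poisson tail bound, each of the events
$$
|\max X'-\e\max X'|>x,\qquad|\pi(\Lambda N)-\Lambda N|>x
$$
has probability at most $2e^{-x^2/(8\Lambda N)}$. Outside of them, $|\max X-\e\max Y|\leq5x+2$, and \eqref{tail} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm1}]
Write $\theta(\sigma)$ for a clause with uniformly random indices evaluated at $\sigma$. The process $X(\sigma,\tau)=H^1_\lambda(\sigma)+H^2_\lambda(\tau)$ on $V^2$ has the form required in Lemma \ref{lem:poisson}. When signs are resampled, $\Lambda=\lambda$ and $f$ is the sum of the two versions of one clause. When clauses are resampled, $\Lambda=(2-t)\lambda$ and $f$ equals $\theta(\sigma)+\theta(\tau)$, $\theta(\sigma)$ or $\theta(\tau)$ with probabilities proportional to $t$, $1-t$ and $1-t$.

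Since $\e\theta(\sigma)\theta(\tau)=R(\sigma,\tau)^K$, in every case the covariance of $H^\ell_\lambda(\sigma)$ and $H^{\ell'}_\lambda(\tau)$ is $\lambda NR(\sigma,\tau)^K$ for $\ell=\ell'$, and $t$ times this for $\ell\neq\ell'$. The mean $\e\theta(\sigma)$ is $-m(\sigma)^K$ in Example 1 and $0$ in Example 2, so $\e X$ equals a constant $\mu$ on $V^2$. The Gaussian counterpart of $X$ is therefore
$$
Y(\sigma,\tau)=\mu+\sqrt\lambda\bigl(H^1(\sigma)+H^2(\tau)\bigr).
$$

The constraint in Example 1 costs little. If we flip the coordinates of any $\sigma\in\Sigma_N$ one after another, the magnetization moves from $m(\sigma)$ to $-m(\sigma)$ in steps of $\pm2/N$, so at some point we are in $V$ (this is Knuth's balancing trick \cite{Knuth}). Thus $N+1$ gauge images of $V$ cover $\Sigma_N$, and by concentration
$$
\e\max_VH\geq M_N-\sqrt{2N\log(N+1)}=M_N-o(N).
$$

Take $\eta=\min(\eta_0,1)/5$ with $\eta_0$ from Theorem \ref{Thm2}. Apply \eqref{tail} to $V^2$ and to $T=\{(\sigma,\tau)\in V^2:|R(\sigma,\tau)|>\eps\}$. With probability at least $1-Le^{-N\eta^2/L}$,
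$$
\max_TX\leq\mu+\sqrt\lambda\,(2M_N-4\eta N),\qquad
\max_{V^2}X\geq\mu+\sqrt\lambda\,(2M_N-\eta N-o(N)).
$$
For large $N$ these bounds differ by more than $2\eta\sqrt\lambda N$. A pair satisfying \eqref{near} is within $2\eta\sqrt\lambda N$ of $\max_{V^2}X$, so it does not belong to $T$.
\end{proof}

\section{Proof of Theorem \ref{Thm2}}

In this section $K$ is even. Then $F(\sigma)=F(\tau)$ exactly when $\tau=\pm\sigma$, so for almost every $x$ the function $x\cdot F(\sigma)$ has a maximizer $\sigma_*(x)$ that is unique up to sign. Let
$$
Q=\bigl|R\bigl(\sigma_*(g^1),\sigma_*(g^2)\bigr)\bigr|,
$$
and write $\p_t,\e_t$ when the value of $t$ matters. We first show that $Q$ is small outside an event of exponentially small probability, and then turn to near maximizers.

\subsection{The cost of magnetization}

We write $H_N$ for $H$ when the number of spins varies. By the convexity of $s^K$, the increments of $H_{N+n}(\sigma,\rho)$ dominate those of $H_N(\sigma)+H_n(\rho)$ with independent summands. The Sudakov--Fernique inequality gives $M_{N+n}\geq M_N+M_n$, as in \cite{GT02}. Hence
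\begin{equation}\label{limit}
M:=\lim_{N\to\infty}\frac{M_N}{N}=\sup_{N\geq 1}\frac{M_N}{N}\leq\sqrt{2\log2}.
\end{equation}
Let $S_q=\{\sigma\in\Sigma_N:m(\sigma)=q\}$. We only consider the $N+1$ values of $q$ for which $S_q$ is nonempty.

\begin{lemma}\label{lem:slice}
There is $c=c(K)\in(0,1)$ such that $\e\max_{S_q}H\leq N(M-cq^2)+L$ for all $N$ and $q$.
\end{lemma}

\begin{proof}
The case $q=0$ follows from \eqref{limit}, and $H$ is even, so let $q>0$. Take $1\leq n\leq N$, put $\delta=n/N$, and freeze $n$ additional spins:
$$
Y(\sigma)=(1+\delta)^{(K-1)/2}H_{N+n}(\sigma,1,\ldots,1),\qquad\sigma\in\Sigma_N.
$$
The covariance of $Y(\sigma)$ and $Y(\tau)$ is $N(R+\delta)^K$, where $R=R(\sigma,\tau)$. Since $K-1$ is odd, $1-R^{K-1}\geq(1-R)/2$. Keeping two terms of the binomial expansion, we obtain
$$
\frac{\e(Y(\sigma)-Y(\tau))^2}{2N}=\sum_{p=0}^K\binom Kp\delta^{K-p}(1-R^p)\geq(1-R^K)+\delta(1-R).
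$$
The right side is the corresponding quantity for $H(\sigma)+\sqrt\delta\,z\cdot\sigma$, where $z$ is an independent standard Gaussian vector in $\Reals^N$. By Sudakov--Fernique and \eqref{limit},
$$
\e\max_\sigma\bigl(H(\sigma)+\sqrt\delta\,z\cdot\sigma\bigr)\leq\e\max Y\leq(1+\delta)^{(K+1)/2}NM\leq N(M+L\delta).
$$
By gauge symmetry, we may replace each $z_i$ on the left by $|z_i|$. Evaluating at a maximizer of $H$ on $S_q$, which is independent of $z$, and using $\e|z_i|\geq1/2$, we get
$$
\e\max_{S_q}H\leq N\bigl(M+L\delta-q\sqrt\delta/2\bigr).
$$
For $n=\lceil\alpha q^2N\rceil$ with $\alpha\in(0,1)$, the right side is at most $NM-(\sqrt\alpha/2-L\alpha)q^2N+L$. It remains to fix $\alpha$ small enough.
\end{proof}

\subsection{Overlap of the maximizers}

We begin with one small value of the correlation, $t_0=c/4$. It matters that $t_0$ does not depend on $r$ below.

\begin{lemma}\label{lem:small}
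For every $r\in(0,1)$ there is $\kappa>0$ such that $\p_{t_0}(Q>r)\leq e^{-\kappa N}$ for large $N$.
\end{lemma}

\begin{proof}
Let $C$ be the convex cone of those $x$ for which $(1,\ldots,1)$ maximizes $x\cdot F(\sigma)$, and let $b=\e(g\,|\,g\in C)$. By gauge symmetry, $\p(g\in C)=2^{1-N}$. By Jensen's inequality,
$$
e^{|b|^2}\leq\e\bigl(e^{b\cdot g}\,\big|\,g\in C\bigr)\leq2^Ne^{|b|^2/2},
$$
so $|b|\leq2\sqrt N$. If $\tau,\tau'$ are independent and uniform on $S_q$, then $\e\tau_i\tau_j=(Nq^2-1)/(N-1)$ for $i\neq j$, and therefore
$$
|\e F(\tau)|^2=N\e R(\tau,\tau')^K\leq N\e R(\tau,\tau')^2\leq Nq^4+L.
$$
The vector $b$ is invariant under permutations of the sites. Hence $b\cdot F$ is constant on $S_q$, and its value there is $b\cdot\e F(\tau)\leq2Nq^2+L\sqrt N$.

For $s\geq0$ and fixed $g'$, the quantity $\exp(s\max_{S_q}H^2)$ is a convex function of $g$. Harg\'e's inequality, followed by concentration and Lemma \ref{lem:slice}, gives
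\begin{align*}
\e_{t_0}\Bigl(\exp\bigl(s\max_{S_q}H^2\bigr)\,\Big|\,g\in C\Bigr)
&\leq\e\exp\Bigl(s\max_{S_q}\,(H+t_0\,b\cdot F)\Bigr)\\
&\leq\exp\Bigl(s\bigl(NM-cq^2N/2+L\sqrt N\bigr)+s^2N/2\Bigr).
\end{align*}
Put $y=cr^2/4$ and $u=N(M-y)$. For $|q|>r$ and large $N$, Markov's inequality with $s=y/2$ yields
$$
\p_{t_0}\Bigl(\max_{S_q}H^2\geq u\,\Big|\,g\in C\Bigr)\leq e^{-y^2N/8}.
$$
By \eqref{limit} and concentration, also $\p(\max H^2<u)\leq e^{-y^2N/8}$ for large $N$.

If $Q>r$, then either $\max H^2<u$, or $H^2(\tau)\geq u$ for some $\tau$ with $|R(\sigma_*(g),\tau)|>r$. By gauge symmetry, the probability of the second event does not change if we condition on $g\in C$, and then $|R(\sigma_*(g),\tau)|=|m(\tau)|$. A union bound over $q$ gives $\p_{t_0}(Q>r)\leq(N+2)e^{-y^2N/8}$.
\end{proof}

\begin{lemma}\label{lem:all}
For all $\eps,t\in(0,1)$ there is $\kappa>0$ such that $\p_t(Q>\eps)\leq e^{-\kappa N}$ for large $N$.
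\end{lemma}

\begin{proof}
For even $k$, we have $Q^k=U(g^1)\cdot U(g^2)$ with the unit vector $U(x)=N^{-k/2}\sigma_*(x)^{\otimes k}$. Expanding $U$ in Hermite polynomials shows that $\e_tQ^k=\sum_{n\geq0}a_nt^n$, where the $a_n\geq0$ do not depend on $t$ and sum to $1$. Choose $\gamma\in(0,1]$ with $t\leq t_0^\gamma$. By Jensen's inequality,
$$
\e_tQ^k\leq\sum_{n\geq0}a_n(t_0^n)^\gamma\leq\bigl(\e_{t_0}Q^k\bigr)^\gamma.
$$
Define $r$ by $r^\gamma=\eps/2$, and let $\kappa_0$ be the constant that Lemma \ref{lem:small} provides for this $r$. Let $k$ be the largest even integer with $r^k\geq e^{-\kappa_0N}$. Then $\e_{t_0}Q^k\leq2r^k$, so
$$
\p_t(Q>\eps)\leq\eps^{-k}(2r^k)^\gamma\leq2^{1-k}.
$$
Since $k\geq\kappa_0N/\log(1/r)-2$, the lemma follows.
\end{proof}

\subsection{From maximizers to near maximizers}\label{sec:near}

If two near maximizers overlap, a small push of the disorder in their direction makes the exact maximizers overlap too. We show that this push changes probabilities too little to be compatible with Lemma \ref{lem:all}.

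\begin{proof}[Proof of Theorem \ref{Thm2}]
Take $\kappa\in(0,1)$ such that $\p(Q>\eps/2)\leq e^{-\kappa N}$ for large $N$, and set
$$
a=\frac{(1-t^2)\kappa}{18},\qquad\eta=\frac{a\eps}{4},\qquad D=\{(\sigma,\tau):|R(\sigma,\tau)|>\eps\}.
$$
We regard $H^1$, $H^2$, $Q$ and the gap
$$
\Delta=\max H^1+\max H^2-\max_{(\sigma,\tau)\in D}\bigl(H^1(\sigma)+H^2(\tau)\bigr)\geq0
$$
as functions of the value $x=(x^1,x^2)$ of $(g^1,g^2)$. Let $E$ be the set of $x$ for which $\Delta\leq\eta N$ and $\max|H^\ell|\leq2N$ for $\ell=1,2$.

Up to a null set, the space of all $x$ is partitioned into cells according to the pair $(\pm\sigma,\pm\tau)$ at which the maximum over $D$ is uniquely attained. On the cell of $(\pm\sigma,\pm\tau)$, define
$$
\Psi(x)=\bigl(x^1+aF(\sigma),\,x^2+aF(\tau)\bigr).
$$
This raises the energy of any pair $(\sigma',\tau')$ by $aN(R(\sigma,\sigma')^K+R(\tau,\tau')^K)$, which is largest at $(\sigma,\tau)$. So $\Psi$ translates each cell into itself. In particular, it is injective and preserves Lebesgue measure.

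The density of $(g^1,g^2)$ is proportional to $e^{-W}$, where
$$
W(x)=\frac{|x^1|^2+|x^2|^2-2t\,x^1\cdot x^2}{2(1-t^2)}.
$$
For $x\in E$, all the products $x^\ell\cdot F(\sigma)$ and $x^\ell\cdot F(\tau)$ are at most $2N$ in absolute value. Expanding the squares, we find
$$
W(\Psi(x))-W(x)\leq\frac{8aN+a^2N}{1-t^2}\leq\frac{\kappa N}{2}.
$$
It follows that
\begin{equation}\label{push}
\p(E)\leq e^{\kappa N/2}\,\p(\Psi(E)).
\end{equation}

Now let $x\in E$ belong to the cell of $(\pm\sigma,\pm\tau)$, and let $\sigma',\tau'$ be unconstrained maximizers of the two Hamiltonians at $\Psi(x)$. Since $\Delta\leq\eta N$, we have $H^1(\sigma)\geq\max H^1-\eta N$ at $x$. Therefore
$$
H^1(\sigma')+aNR(\sigma,\sigma')^K\geq H^1(\sigma)+aN\geq H^1(\sigma')-\eta N+aN,
$$
which gives $|R(\sigma,\sigma')|\geq1-\eps/4$. After a possible change of sign, $\sigma'$ differs from $\sigma$ in at most $\eps N/8$ coordinates, and the same holds for $\tau'$ and $\tau$. Hence
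$$
|R(\sigma',\tau')|\geq|R(\sigma,\tau)|-\eps/2>\eps/2.
$$
So $Q>\eps/2$ almost everywhere on $\Psi(E)$, and \eqref{push} yields $\p(E)\leq e^{-\kappa N/2}$.

Finally, $\p(\max|H^\ell|>2N)\leq2^{N+1}e^{-2N}\to0$. Thus $\p(\Delta\leq\eta N)\to0$, and $\e\Delta\geq\eta N/2$ for large $N$. This is the claim with $\eta_0=\eta/2$.
\end{proof}

\section{Proof of Theorem \ref{Thm3}}

Let $J_{k,j}$ be the signs in the first formula, and define the majority field $h\in\Reals^N$ by
$$
h_i=-\sum_{j,k}J_{k,j}\,\mathrm{I}(i_{k,j}=i).
$$
We first show that, for $\lambda\geq L$,
\begin{equation}\label{majority}
\e\,h\cdot\sigma^1\geq2^{1-K}\sqrt\lambda N.
\end{equation}

For a clause $\theta$ with indices $i_1,\ldots,i_K$, let $n(\sigma)$ be the number of its true literals, that is, of those $k$ with $J_k\sigma_{i_k}=-1$. Let $v(\sigma)=\mathrm{I}(n(\sigma)=0)=-\theta(\sigma)$ and $\psi=n+v$. Then $\psi\geq1$, $\psi v=v$, and $\e\psi(\sigma)=K/2+2^{-K}$ for each fixed $\sigma$. Summing over the clauses of the first formula,
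\begin{equation}\label{sum}
\sum_j\psi_j(\sigma)=\frac K2\pi(\lambda N)+\frac12h\cdot\sigma-H^1_\lambda(\sigma).
\end{equation}
Let $\la\,\cdot\,\ra$ be the average with respect to the Gibbs measure proportional to $\exp\beta H^1_\lambda$. Adding a clause multiplies the Gibbs weights by $1-wv$, where $w=1-e^{-\beta}$. By Poisson integration by parts, with $\psi$ and $v$ coming from a new independent clause,
$$
\e\Bigl\la\sum_j\psi_j\Bigr\ra=\lambda N\,\e\,\frac{\la\psi\ra-w\la v\ra}{1-w\la v\ra}\geq\lambda N\,\e\la\psi\ra=\lambda N\Bigl(\frac K2+2^{-K}\Bigr).
$$
The inequality holds because $\la\psi\ra\geq1$. Inserting \eqref{sum} and letting $\beta\to\infty$, we obtain
\begin{equation}\label{gain}
\e\,h\cdot\sigma^1\geq2\bigl(\e\max H_\lambda+2^{-K}\lambda N\bigr).
\end{equation}

To bound the right side, note that $\e\theta(\sigma)=-2^{-K}$ and $\e\theta(\sigma)\theta(\tau)=4^{-K}(1+R(\sigma,\tau))^K$. Separating the linear term of this polynomial, we can write the Gaussian counterpart of $H_\lambda$ as
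$$
Y(\sigma)=-2^{-K}\lambda N+2^{-K}\sqrt{K\lambda}\,z\cdot\sigma+Y'(\sigma),
$$
where $z$ is a standard Gaussian vector in $\Reals^N$ and $Y'$ is an independent centered process. Evaluating at $\sigma_i=\operatorname{sign}z_i$ and using \eqref{compare}, we get
$$
\e\max H_\lambda+2^{-K}\lambda N\geq2^{-K}\sqrt{K\lambda}\,N\,\e|z_1|-LN\lambda^{1/3}.
$$
Since $\sqrt K\,\e|z_1|\geq\sqrt2\cdot3/4>1$, this and \eqref{gain} prove \eqref{majority}.

Now let $\mathcal F$ be generated by what the two formulas share. When clauses are resampled, this is the list of common clauses. When signs are resampled, it is the number of clauses, their indices, and the positions and values of the signs that are kept. Given $\mathcal F$, the two formulas are independent and identically distributed. Hence
$$
N\,\e R(\sigma^1,\sigma^2)=\e|\bar\sigma|^2,\qquad\text{where }\bar\sigma=\e(\sigma^1\,|\,\mathcal F).
$$
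Let $h^0$ be the part of the sum defining $h$ that comes from the signs that are kept. It is $\mathcal F$-measurable, and $\e|h^0|^2=tK\lambda N$, the expected number of such signs. Given the first formula, each of its signs is kept with probability $t$; for resampled clauses this follows from Poisson thinning. Therefore, by the Cauchy--Schwarz inequality,
$$
t\,\e\,h\cdot\sigma^1=\e\,h^0\cdot\sigma^1=\e\,h^0\cdot\bar\sigma\leq(tK\lambda N)^{1/2}\bigl(N\,\e R(\sigma^1,\sigma^2)\bigr)^{1/2}.
$$
Together with \eqref{majority}, this gives $\e R(\sigma^1,\sigma^2)\geq4^{1-K}t/K$. The last assertion of the theorem follows because $R\leq1$. \qed

\end{document}
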